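\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Alt}{\mathrm{Alt}}

\begin{document}
\title{A short proof of the classification of Cayley $(n,k)$-star graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sweet, Li, Cheng, Lipt\'ak and Steffy determined which $(n,k)$-star graphs are Cayley graphs, by a case analysis that depends on the classification of finite simple groups. We give a short proof of their theorem in which a single divisibility argument replaces this case analysis and the classification of finite simple groups is not used.
\end{abstract}

\maketitle

\section{Introduction}

Write $[n]=\{1,\dots,n\}$. For $1\le k<n$, the vertices of the \emph{$(n,k)$-star graph} $S_{n,k}$ are the injections $a\colon[k]\to[n]$, also written as tuples $[a_1,\dots,a_k]$. Swapping $a_1$ with another entry gives a \emph{star edge}, and replacing $a_1$ by a symbol that does not occur in $a$ gives a \emph{residual edge}.

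Chiang and Chen \cite{CC} proposed these graphs as interconnection networks. They interpolate between the complete graph ($k=1$) and the star graph ($k=n-1$). These two extremes are Cayley graphs, and we leave them aside by assuming from now on that
\[ k\ge2 \quad\text{and}\quad n\ge k+2. \]
The problem of deciding when $S_{n,k}$ is a Cayley graph was studied by Cheng, Li, Lipt\'ak, Shim and Steffy \cite{CLLSS}, who solved it for $k=2$. The following criterion turns it into a problem on permutation groups.

\begin{theorem}[Sabidussi \cite{Sab}]\label{sabidussi}
A graph is a Cayley graph if and only if some group of its automorphisms acts regularly on its vertices.
\end{theorem}

Starting from this criterion, Sweet, Li, Cheng, Lipt\'ak and Steffy obtained the full answer.

\begin{theorem}[\cite{SLCLS}]\label{main}
Let $k\ge2$ and $n\ge k+2$. Then $S_{n,k}$ is a Cayley graph precisely in the following cases:
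\begin{itemize}
\item $n=k+2$;
\item $k=2$ and $n$ is a prime power;
\item $k=3$ and $n-1$ is a prime power;
\item $(n,k)\in\{(9,4),\,(9,6),\,(11,4),\,(12,5),\,(33,4),\,(33,30)\}$.
\end{itemize}
\end{theorem}

Their proof, the only earlier one we know of, begins by showing that $\Aut(S_{n,k})=\Sym_n\times\Sym_{k-1}$ and that a regular subgroup $G$ projects onto a $k$-homogeneous group $H\le\Sym_n$. For $k\le n/2$, theorems of Livingstone--Wagner, Kantor, Jordan and Zassenhaus then give the necessary conditions at once. (Godsil \cite{God} had treated Kneser graphs in a similar way; see also \cite{JJ}.) The difficulty lies in the range $n/2<k\le n-3$. There \cite{SLCLS} goes through the list of $3$-transitive groups supplied by the classification of finite simple groups. Candidates are removed one at a time, several of them by means of a description of the subgroups of small index in symmetric groups, and the family $AGL(d,2)$ takes a further section of estimates.

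We keep the framework of \cite{SLCLS}, its argument for $k\le n/2$ and its regular subgroups. The proof is simplified in two places.

\medskip

(a) For $k>n/2$ we do not identify $H$. We look instead at the kernel $T$ of the projection $G\to H$. A prime between $n/2$ and $n$ shows that $T$ has an orbit of some length $d$ with $n/2<d<k$, and this makes $H$ homogeneous on sets of size $n-d$. Except for $(n,k)=(9,6)$ and $(33,30)$, it follows that $H$ is $(n-d)$-transitive. A second prime, between $d/2$ and $d$, then contradicts the equation $|G|=|H|\,|T|$.

(b) We compute $\Aut(S_{n,k})$ from its action on subsets of $[n]$, with no analysis of $6$-cycles.

\medskip

Thus the list of $3$-transitive groups and the theorem on subgroups of small index are replaced by two nineteenth-century results: Bertrand's postulate and Jordan's theorem on cycles of prime length. Combining these two is a classical device; compare the work on set-transitive groups \cite{BP}, on factorizations of symmetric groups \cite{WW} and on groups transitive on partitions \cite{AAC}. The other permutation group theorems that we quote are also used in \cite{SLCLS}. The deepest is Kantor's theorem of 1972, which relies on the odd order theorem but not on the classification of finite simple groups.

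Section~\ref{sec:aut} deals with the automorphism group. Section~\ref{sec:groups} states the quoted theorems and proves two small lemmas, and Section~\ref{sec:proof} proves Theorem~\ref{main}.

\section{The automorphism group of $S_{n,k}$}\label{sec:aut}

Let $\Sym_n$ and $A_n$ be the symmetric and alternating groups on $[n]$, and let $\Sym_{k-1}$ denote the stabilizer of $1$ in $\Sym_k$. The neighbors of a vertex $a$ are the composites $(a_1\;y)\circ a$ with $y\in[n]\setminus\{a_1\}$. In particular,
\begin{equation}\label{eq:cover}
\text{a vertex and its neighbors have pairwise distinct first entries.}
\end{equation}
This description also shows that $\Sym_n\times\Sym_{k-1}$ acts on $S_{n,k}$ by the automorphisms
\[ (\mu,\nu)\colon a\mapsto \mu a\nu^{-1}. \]
The action is faithful: if $(\mu,\nu)$ fixes every vertex, then the first entries give $\mu=1$, and so $\nu=1$.

To see that there are no other automorphisms, we use the standard clique argument for Johnson graphs (cf.\ \cite[\S9.1]{BCN}).

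\begin{lemma}\label{johnson}
Let $1\le j\le n-2$. Suppose that $f$ permutes the $j$-subsets of $[n]$, permutes the $(j+1)$-subsets, and preserves inclusion. Then $f$ is induced by an element of $\Sym_n$.
\end{lemma}

\begin{proof}
A $(j+1)$-set is the union of its $j$-subsets, so it is enough to match $f$ on $j$-sets. This is trivial for $j=1$. Let $j\ge2$, and call two distinct $j$-sets adjacent if they lie in a common $(j+1)$-set. A common neighbor of adjacent sets $C\cup\{x\}$ and $C\cup\{y\}$ either lies in $C\cup\{x,y\}$ or contains $C$. Both kinds occur, and common neighbors of different kinds are not adjacent. Hence the maximal cliques are of two distinct types: all $j$-sets inside a given $(j+1)$-set, and all $j$-sets containing a given $(j-1)$-set. Since $f$ permutes the cliques of the first type, it permutes those of the second. This extends $f$ to the $(j-1)$-sets, preserving inclusion, and we finish by induction on $j$.
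\end{proof}

\begin{theorem}[\cite{SLCLS}]\label{aut}
With the above action, $\Aut(S_{n,k})=\Sym_n\times\Sym_{k-1}$.
\end{theorem}

\begin{proof}
The residual edges form disjoint cliques of size $n-k+1\ge3$. A star edge $ab$ lies in no triangle. Indeed, suppose that it swaps positions $1$ and $i$. By \eqref{eq:cover}, a common neighbor $c$ has $c_1\notin\{a_1,b_1\}=\{a_i,b_i\}$, so $c_i=a_i$ and $c_i=b_i$, which is absurd. Thus every automorphism $f$ preserves the two types of edges.

Put $A(a)=\{a_1,\dots,a_k\}$ and $B(a)=\{a_2,\dots,a_k\}$. The transpositions $(1\;i)$ generate $\Sym_k$, so the components of the graph of star edges are the sets $V_A=\{a:A(a)=A\}$, indexed by the $k$-subsets $A$ of $[n]$. The residual clique of $a$ meets $V_A$ exactly when $B(a)\subset A$. It follows that $S_{n,k}$ is connected, and that $B(a)=B(b)$ if and only if the residual cliques of $a$ and $b$ meet the same sets $V_A$. Therefore $A(a)\mapsto A(f(a))$ and $B(a)\mapsto B(f(a))$ are well-defined permutations of the $k$-sets and the $(k-1)$-sets, and they preserve inclusion.

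By Lemma~\ref{johnson}, after composing $f$ with an element of $\Sym_n$ we may assume that it preserves $A(a)$ and $B(a)$, and hence $a_1$, for every $a$. After composing with an element of $\Sym_{k-1}$, we may assume that it also fixes a vertex. Now \eqref{eq:cover} shows that the neighbors of a fixed vertex are fixed, so $f=1$ by connectedness.
\end{proof}

\section{Homogeneous, transitive and primitive groups}\label{sec:groups}

A group $H\le\Sym_n$ is \emph{$t$-homogeneous} if it has one orbit on $t$-subsets of $[n]$. By taking complements, this is the same as being $(n-t)$-homogeneous. It is \emph{$t$-transitive} if it has one orbit on injections $[t]\to[n]$, and \emph{sharply} so if moreover $|H|=n!/(n-t)!$. We quote three theorems. The first two come with descriptions of the groups involved, but we need only their degrees.

\begin{theorem}[Livingstone--Wagner \cite{LW}, Kantor \cite{Kan}]\label{LWK}
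Let $H\le\Sym_n$ be $t$-homogeneous, where $2\le t\le n/2$. Then $H$ is $(t-1)$-transitive. If it is not $t$-transitive, then $t=2$ and $n$ is a prime power, or $t=3$ and $n-1$ is a prime power, or $t=4$ and $n\in\{9,33\}$.
\end{theorem}

\begin{theorem}[Jordan, Zassenhaus; see {\cite[\S7.6]{DM}}]\label{sharp}
Let $2\le t\le n-3$. A sharply $t$-transitive group of degree $n$ exists if and only if $t=2$ and $n$ is a prime power, or $t=3$ and $n-1$ is a prime power, or $(n,t)\in\{(11,4),(12,5)\}$.
\end{theorem}

\begin{theorem}[Jordan; see {\cite[Theorem 3.3E]{DM}}]\label{jordan}
A primitive subgroup of $\Sym_n$ that contains a cycle of prime length at most $n-3$ contains $A_n$.
\end{theorem}

For $d\ge8$ let $\ell(d)$ be the largest prime not exceeding $d-3$, and put $\ell(7)=5$. Bertrand's postulate \cite{Cheb} provides a prime strictly between $x$ and $2x-2$ for every integer $x\ge4$. Taking $x=\lfloor d/2\rfloor$ for $d\ge8$, we see that
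\[ d/2<\ell(d)<d \qquad\text{for all } d\ge7. \]

\begin{lemma}\label{prime}
If $W\le\Sym_d$ is primitive, $d\ge7$, and $\ell(d)$ divides $|W|$, then $W\ge A_d$.
\end{lemma}

\begin{proof}
An element of order $\ell(d)>d/2$ is a single cycle, so Theorem~\ref{jordan} applies if $d\ge8$.

For $d=7$ we may assume that $W$ is generated by a $7$-cycle and a $5$-cycle, so that $W\le A_7$. In a primitive group, a nontrivial point stabilizer fixes only one point. A point stabilizer containing the $5$-cycle is therefore transitive on the other six points, and $|W|$ is even. A subgroup of order $7$ has a normalizer of order $21$ in $A_7$, so the number of Sylow $7$-subgroups of $W$ is a multiple of $10$. This number is also $1$ modulo $7$, and it is not $50$ since $50\nmid 7!$, so it is at least $120$. Hence $W$ has index at most $3$ in the simple group $A_7$, and $W=A_7$.
\end{proof}

The next bound and its proof are classical; see \cite[Chapter X]{Bur}.

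\begin{lemma}\label{support}
Let $H\le\Sym_n$ be $t$-transitive, where $t\ge2$ and $n\ge5$, and suppose that $H$ does not contain $A_n$. Then every nonidentity element of $H$ moves at least $2t-2$ points.
\end{lemma}

\begin{proof}
Choose $g\in H\setminus\{1\}$ whose support $S$ has the least possible size $s$. Point stabilizers are nontrivial, so $s<n$. Also $s>t$, since otherwise $H$ would contain every $\Sym_n$-conjugate of $g$, and hence $A_n$. List $S$ as $x_1,\dots,x_s$ in the order of a cycle decomposition of $g$. We form $g'=hgh^{-1}$, where $h\in H$ fixes $x_1,\dots,x_{t-1}$ and $h(x_t)$ is chosen as follows.
\begin{itemize}
\item If $x_t$ begins a cycle, take $h(x_t)\notin S$. Then $g'\ne g$ because their supports $h(S)$ and $S$ differ. They agree on $x_1,\dots,x_{t-1}$, and $|S\cup h(S)|\le 2s-(t-1)$.
\item Otherwise take $h(x_t)=x_{t+1}$. Then $g'$ and $g$ differ at $x_{t-1}$. They agree on $x_1,\dots,x_{t-2}$, and $|S\cup h(S)|\le 2s-t$.
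\end{itemize}
In both cases $g^{-1}g'\ne1$ moves at most $2s-2t+2$ points. By minimality, $s\le 2s-2t+2$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:proof}

We prove necessity in \S\ref{sec:small} and \S\ref{sec:large}, and sufficiency in \S\ref{sec:construct}. For necessity, suppose that $S_{n,k}$ is a Cayley graph and that $m:=n-k\ge3$. By Theorems~\ref{sabidussi} and~\ref{aut}, some $G\le\Sym_n\times\Sym_{k-1}$ is regular on the vertices. Let $H\le\Sym_n$ and $K\le\Sym_{k-1}$ be its two projections, and let $T=\{\nu:(1,\nu)\in G\}$, a normal subgroup of $K$. Then
\begin{equation}\label{eq:order}
|H|\,|T|=|G|=n!/m!.
\end{equation}
In particular $|H|\le n!/6$, so $H$ does not contain $A_n$.

The case $\Delta=[k]$ of the following lemma appears in \cite{SLCLS}. Our gain comes from applying it to a smaller set.

\begin{lemma}\label{invariant}
If $\Delta\subseteq[k]$ is $K$-invariant, then $H$ is $|\Delta|$-homogeneous. In particular, $H$ is $k$-homogeneous.
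\end{lemma}

\begin{proof}
Given $X,Y\subseteq[n]$ of size $|\Delta|$, choose vertices $a,b$ with $a(\Delta)=X$ and $b(\Delta)=Y$. There is $(\mu,\nu)\in G$ with $b=\mu a\nu^{-1}$, and $\nu^{-1}(\Delta)=\Delta$ gives $Y=\mu(X)$.
\end{proof}

\subsection{The case $k\le n/2$}\label{sec:small}
If $H$ is $k$-transitive, then it is sharply $k$-transitive by \eqref{eq:order}, and Theorem~\ref{sharp} applies. If it is not, then Theorem~\ref{LWK} applies. Either way, $(n,k)$ is listed in Theorem~\ref{main}.

\subsection{The case $n/2<k\le n-3$}\label{sec:large}
Here $3\le m<n/2$, so $n\ge7$. Being $m$-homogeneous, $H$ is $2$-transitive by Theorem~\ref{LWK}, and hence primitive.

\smallskip\noindent\emph{Step 1: a long orbit of $T$.}
The prime $p=\ell(n)$ satisfies $m<n/2<p<n$, so it divides $n!/m!$. It does not divide $|H|$, by Lemma~\ref{prime}. By \eqref{eq:order}, $T$ contains an element $\tau$ of order $p$, which is a $p$-cycle because $2p>k$. Let $\Delta\subseteq\{2,\dots,k\}$ be the $T$-orbit containing the support of $\tau$, and put $d=|\Delta|$ and $t=n-d$. Then
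\[ n/2<p\le d\le k-1, \qquad\text{so}\qquad 4\le m+1\le t<n/2. \]
The group $K$ permutes the orbits of its normal subgroup $T$, and $\Delta$ is the only one of length greater than $k/2$. So $\Delta$ is $K$-invariant. By Lemma~\ref{invariant}, $H$ is $d$-homogeneous, that is, $t$-homogeneous.

If $H$ is not $t$-transitive, then Theorem~\ref{LWK} gives $t=4$ and $n\in\{9,33\}$. In this case $m=3$, and $(n,k)$ is $(9,6)$ or $(33,30)$, as required. We now assume that $H$ is $t$-transitive and derive a contradiction.

\smallskip\noindent\emph{Step 2: a divisibility relation.}
Let $U\le H$ be the pointwise stabilizer of $t$ points. Then $|H|=|U|\,n!/d!$, and \eqref{eq:order} becomes
\begin{equation}\label{eq:d}
d!=|U|\,|T|\,m!.
\end{equation}
Let $W$ be the group induced by $T$ on $\Delta$. The kernel of $T\to W$ acts faithfully on the other $k-d=t-m$ points of $[k]$. Hence
\begin{equation}\label{eq:divides}
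d!\quad\text{divides}\quad |U|\cdot|W|\cdot(t-m)!\cdot m!.
\end{equation}

The transitive group $W$ is primitive. Otherwise it would preserve a partition into $c$ blocks of size $b$, with $b,c\le d/2$, and its order would divide $(b!)^c\,c!$. This is impossible, as the prime $p>d/2$ divides $|W|$.

Moreover, $W$ does not contain the alternating group $\Alt(\Delta)$. If it did, the $T$-conjugates of $\tau$, all of which fix every point outside $\Delta$, would generate a nontrivial normal subgroup of $\Alt(\Delta)$. Since $d\ge5$, we would get $|T|\ge d!/2$, whereas \eqref{eq:d} gives $|T|\le d!/6$.

\smallskip\noindent\emph{Step 3: a second prime.}
We claim that $d\ge7$ and $\ell(d)\ge t$. If $U=1$, then Theorem~\ref{sharp} gives $(n,t)=(11,4)$ or $(12,5)$, so $d=7$ and $\ell(d)=5\ge t$. If $U\ne1$, then Lemma~\ref{support} gives $d\ge2t-2$. Then $n\ge3t-2\ge10$, so $d\ge\ell(n)\ge7$, and $\ell(d)>d/2\ge t-1$. This proves the claim.

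The prime $q=\ell(d)$ divides $d!$. It divides neither $m!$ nor $(t-m)!$, because $q\ge t$. It does not divide $|W|$, by Step~2 and Lemma~\ref{prime}. Finally, it does not divide $|U|$. Indeed, an element of order $q$ in $U$ would move at most $d<2q$ points, so it would be a $q$-cycle with $q<d\le n-4$, and Theorem~\ref{jordan} would give $H\ge A_n$. This contradicts \eqref{eq:divides}, and necessity is proved.

\subsection{Construction of the regular subgroups}\label{sec:construct}
If $H\le\Sym_n$ is sharply $k$-transitive, then $H\times1$ is regular on the vertices of $S_{n,k}$. Since $A_n$ is sharply $(n-2)$-transitive, this and Theorem~\ref{sharp} cover every pair in Theorem~\ref{main} except those with $n\in\{9,33\}$ and $k\in\{4,n-3\}$.

For these four pairs, let $F$ be the field of order $n-1$ and identify $[n]$ with $F\cup\{\infty\}$. As in \cite{SLCLS}, take $H=PGL(2,8)$ if $n=9$ and $H=P\Gamma L(2,32)$ if $n=33$. This group is transitive, and the stabilizer $L$ of $\infty$ is $AGL(1,8)$ or $A\Gamma L(1,32)$, of order
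\[ 8\cdot7=\binom83 \qquad\text{or}\qquad 32\cdot31\cdot5=\binom{32}3. \]
We check the known fact (see \cite[Corollary 4.1]{JJ}) that $L$ is regular on the $3$-subsets of $F$. If it is not, then some $g\in L$ of prime order stabilizes a $3$-set. The order of $g$ is not $3$, since $3\nmid|L|$. Nor is it $2$: the translations form a normal subgroup of odd index, so an involution is a translation and stabilizes no subset of $F$ of odd size. Thus $g$ fixes all three points. After conjugating in $L$, two of them are $0$ and $1$, and $g$ is a nontrivial automorphism of $F$. But $F$ has prime degree over $\mathbb F_2$, so $g$ fixes no third point, a contradiction.

Hence $L$ is regular on the $3$-subsets of $F$, and also on their complements in $F$. As $k-1\in\{3,|F|-3\}$, the group $H$ is regular on the pairs $(x,B)$ with $B\subseteq[n]\setminus\{x\}$ and $|B|=k-1$. The map $a\mapsto(a_1,\{a_2,\dots,a_k\})$ from the vertices onto these pairs commutes with $H$, and $\Sym_{k-1}$ acts regularly on each of its fibers. So $H\times\Sym_{k-1}$ is regular on the vertices. By Theorem~\ref{sabidussi}, all the graphs listed in Theorem~\ref{main} are Cayley graphs. \qed

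\end{document}
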